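# A KAM theorem without second Melnikov conditions: a counterexample and a short proof of a corrected version

Claude

*Autonomous unpublished manuscript*

**Abstract.** *The KAM theorem of X. Yuan (arXiv:math/0606459, Theorem 2.1) is false as stated. Under its hypotheses, an arbitrarily small perturbation can leave no bounded orbit for any value of the parameter. Assuming in addition decay of the Hessian and separation of the singular sites, we construct smooth invariant tori by a short, self-contained argument. The corrected theorem applies to nonlinear wave and Schrödinger equations in every spatial dimension.*

## 1. Introduction and main results

Consider the nonlinear wave equation
$$u_{tt}-\Delta u+\mu u+M_\xi u+\epsilon u^3=0,\qquad \theta\in\mathbb T^d,\tag{1.1}$$
where $M_\xi$ is a multiplier depending on parameters. With $n$ of its modes written in action-angle variables, it has a Hamiltonian
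$$H=(\omega,y)+\sum_j\Omega_jz_j\bar z_j+R(x,y,z,\bar z).\tag{1.2}$$
Quasi-periodic solutions exist if the torus $y=z=\bar z=0$ survives the perturbation $R$. Eliasson [E], Kuksin [K], Wayne [W] and Pöschel [P] proved theorems of this kind using lower bounds for $(k,\omega)-\Omega_j$ and $(k,\omega)+\Omega_j\pm\Omega_{j'}$. These are the first and second Melnikov conditions. For $d>1$ the multiplicities of the $\Omega_j$ are unbounded, and the second conditions become a serious obstacle.

Bourgain [Bo1–3], building on Craig–Wayne [C-W] and Fröhlich–Spencer [F-S], dispensed with them. The price is a linearized equation with variable coefficients,
$$LF=f,\qquad L=J\partial_\omega+\Omega+B(x),\tag{1.3}$$
and one must show that $L^{-1}$ decays off the diagonal. Berti and Bolle [B-B1,2] replaced Bourgain's semi-algebraic and subharmonic estimates by eigenvalue variation. The closest abstract result to ours is the Nash–Moser theorem of Berti, Corsi and Procesi [B-C-P], which they apply to forced equations. For autonomous equations see [E-K] and [B-B3], and for finitely many normal modes see [H-S-S-Y].

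Theorem 2.1 of Yuan [Y] asserts that neither off-diagonal decay nor any arithmetic structure of the $\Omega_j$ is needed. **That theorem has no proof at full strength, because it is false.** We prove two results.

* Theorem 2.1 gives Hamiltonians which satisfy all the hypotheses of [Y] and have no invariant torus for any parameter. For $d\ge3$ their normal frequencies can be those of the wave equation, $\sqrt{1+|j|^2}$.
* Theorem 2.2 is a corrected version which still covers the wave and Schrödinger equations. It adds a decay and a separation hypothesis, and it drops the symmetry hypothesis of [Y]. Its conclusion is weaker than the one claimed in [Y]. The tori are $C^\infty$ in the angles and Lipschitz in the parameter, the excluded measure is a small power of $\epsilon$, and the estimates lose a factor $\epsilon^{-\beta}$.

The argument of [Y] breaks down at (6.30) there. The tail estimate (6.28) is applied to products $BF$, which requires a bound for $F$ on the old strip of analyticity. But (5.45) bounds $F$ only on the much thinner new strip. All our statements about [Y] concern the arXiv text of June 2006. We have not examined the later journal version.

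Our proof of Theorem 2.2 never inverts $L$. It uses $(L+\mathrm i\eta)^{-1}$, which always exists and has norm at most $\eta^{-1}$. The multiscale induction then concerns one inequality, (5.4), on the whole lattice and for every shift of the frequency. A maximum principle passes it from one scale to the next. This replaces the pasting of finite-volume Green's functions in [Bo3], and the calculus of decay norms and left inverses in [B-B1,2] and [B-C-P]. No KAM, Nash–Moser or multiscale theorem is quoted.

To our knowledge the counterexample and this arrangement of the proof are new. The following ingredients are not.

* Keeping the quadratic terms in the normal form is due to Bourgain [Bo1].
* Varying eigenvalues by scaling $\omega$ appears in [Y] and [B-B1,2].
* Counting bad sites through a shift parameter, and the argument of Lemma A.1, come from [Bo2,3] and [B-B1,2]. Assumption 4 is modelled on [B-C-P], and the distance $\rho$ below is that of [E-G-K].
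* Complex energies are used in [F-S], and approximate inverses in [Z].
* The counterexample is a quantitative Weyl–von Neumann construction, based on the folding rotations of local cosine bases [C-M].

The theorems are stated in §2. The counterexample is built in §3, and the applications are in §4. Sections 5–8 prove Theorem 2.2, with the main step in §6.

## 2. A KAM theorem

*2.1. Some notations.* Fix $n,d\ge1$, a set $\mathcal Z\subset\mathbb Z^d$ and numbers $p\ge b\ge0$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the $\ell^2$ norm, and
$$[j]=\max(1,|j|),\qquad \rho(j,j')=\min(|j-j'|,|j+j'|),\qquad \partial_\omega=(\omega,\partial_x).$$
Let $\zeta=(z,\bar z)$ have independent components $\zeta_{j+}=z_j$ and $\zeta_{j-}=\bar z_j$, $j\in\mathcal Z$. As usual, a point is *real* if $x,y$ are real and $\bar z$ is the conjugate of $z$. A function or map is real if it has real values at real points. Put
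$$\langle\zeta,\zeta'\rangle=\sum_j(z_j\bar z_j'+\bar z_jz_j'),\qquad \nabla=(\partial_{\bar z},\partial_z),\qquad J=\operatorname{diag}(\mathrm i,-\mathrm i),$$
$$X_H=(H_y,-H_x,J\nabla H),\qquad N_\omega=(\omega,y)+\tfrac12\langle\Omega\zeta,\zeta\rangle,\qquad\Omega=\operatorname{diag}(\Omega_j).$$
The Hessian $\nabla^2P$ of a real function is Hermitian at real points.

For $t\ge0$ define norms of vectors and matrices by
$$\|\zeta\|_t^2=\sum[j]^{2p}e^{2t|j|}|\zeta_{j\sigma}|^2,\qquad |B|_t=\sup\,[j]^be^{t\rho(j,j')}|B_{j\sigma,j'\sigma'}|.$$
Let $D_t(s,r)=\{|\operatorname{Im}x|<s,\ |y|<r,\ \|\zeta\|_t<r\}$. For $P$ analytic on $D_0(s,r)$ set
$$\|P\|_{s,r}=\sup_{0\le t\le s}\ \sup_{D_t(s,r)}\big(|P|+\|\nabla P\|_t+|\nabla^2P|_t\big).\tag{2.1}$$
For a map $W=(X,Y,Z)$, the norm $\|W\|_{s,r}$ is the same supremum of $|X|+|Y|+\|Z\|_t$. The *phase norm* is $|X|+|Y|+\|Z\|_0$. It is equivalent to the norm used in [Y].

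The parameter $\xi$ ranges over a compact set $\mathcal O_0\subset\mathbb R^n$. Norms include a supremum over $\xi$, and a superscript $\mathcal L$ denotes the corresponding Lipschitz constant in $\xi$.

A *site* is a triple $a=(k,j,\sigma)\in\mathbb Z^n\times\mathcal Z\times\{\pm\}$. We put $|a|=|k|+|j|$ and $|a-a'|=|k-k'|+\rho(j,j')$.

*2.2. The statement of [Y].* There $\mathcal Z=\mathbb Z^d$ and $H=N_{\omega^0(\xi)}+R$. The hypotheses are as follows.

* (A) The multiplicity of $\Omega_j$ grows at most polynomially in $|j|$.
* (B) The map $\omega^0$ and its derivative are bounded, and $\omega^0$ is non-degenerate.
* (C) $\omega^0$ and $\Omega_j$ are real analytic in $\xi$.
* (D) $\Omega_j\ge c[j]^\kappa$ with $c,\kappa>0$, and $\partial_\xi\Omega_j$ is uniformly small.
* (E) $R$ is real analytic, and $X_R$ is an analytic map from $D_0(s^0,r^0)$ to the phase space, analytic also in $\xi$.
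* (F) $R(-x,y,z,\bar z)=R(x,y,\bar z,z)$.

Suppose $X_R$ and $\partial_\xi X_R$ have phase norms below $\epsilon$ and $\epsilon^{1/3}$. The claim is that analytic invariant tori exist, $O(\epsilon)$-close to the unperturbed one, for all $\xi$ outside a set of measure $O(\epsilon)$.

**Theorem 2.1.** *Let $\mathcal Z=\mathbb Z^d$, $\mathcal O_0=[2,4]^n$, $\omega^0(\xi)=\xi$, and let either*
$$\Omega_j=\sqrt{1+|j|^2},\ \ d\ge3,\qquad\text{or}\qquad\Omega_j=(1+|j|)^{1/3},\ \ d\ge1.$$
*For all $p\ge0$ and $s^0,r^0,\epsilon>0$ there is a function $R$, independent of $y$ and $\xi$, with the following properties. Conditions (A)–(F) hold, and $X_R$ has phase norm less than $\epsilon$ on $D_0(s^0,r^0)$. For every $\xi\in\mathcal O_0$, the component $z$ of every solution is unbounded in $\ell^2$ in forward time. In particular, there is no invariant torus.*

*2.3. The corrected statement.* We make four assumptions.

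**Assumption 1** *(Non-degeneracy).* $|\omega^0|\le c_1$, and $c_1^{-1}|\xi-\xi'|\le|\omega^0(\xi)-\omega^0(\xi')|\le c_1|\xi-\xi'|$.

**Assumption 2** *(Normal frequencies).* There are $c_2,c_3,\kappa>0$ with $c_2[j]^\kappa\le\Omega_j\le c_3[j]^\kappa$ and $|\Omega_j|^{\mathcal L}\le c_2/(20c_1^2)$.

**Assumption 3** *(Regularity and decay).* $R$ is real analytic on $D_0(s^0,r^0)$, and $\|R\|_{s^0,r^0}$ and $\|R\|^{\mathcal L}_{s^0,r^0}$ are finite.

A site is *singular* for $(\omega,\tau)\in\mathbb R^n\times\mathbb R$ if
$$|\Omega_j-\sigma(\tau+(k,\omega))|\le[j]^{-b}.\tag{2.2}$$
A *$\nu$-chain* is a sequence of distinct sites in which consecutive terms are at distance at most $\nu$ and no $j$ occurs more than $\nu$ times.

**Assumption 4** *(Separation).* There is $c_4\ge1$ with the following property. For each $\nu\ge2$, and each $|\omega|\le2c_1$ outside a Borel set of measure at most $c_4/\nu$, every $\nu$-chain of singular sites has at most $\nu^{c_4}$ terms, for all $\tau$ and $\xi$.

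**Theorem 2.2.** *Let $H=N_{\omega^0}+R$ satisfy Assumptions 1–4, and let $0<\beta<1/3$. There are $\alpha,\epsilon_*>0$, independent of $R$, such that the following holds if*
$$\|R\|_{s^0,r^0}\le\epsilon<\epsilon_*,\qquad\|R\|^{\mathcal L}_{s^0,r^0}\le\epsilon^{1/3}.$$
*There is $\mathcal O_\epsilon\subset\mathcal O_0$ with $\operatorname{Meas}(\mathcal O_0\setminus\mathcal O_\epsilon)\le\epsilon^\alpha$. For each $\xi\in\mathcal O_\epsilon$ there are a frequency $\omega_*$ and a real $C^\infty$ embedding $\Phi$ of $\mathbb T^n$ with $X_H\circ\Phi=\partial_{\omega_*}\Phi$. With $\Phi_0(x)=(x,0,0)$, in the phase norm,*
$$|\Phi-\Phi_0|+|\omega_*-\omega^0|\le\epsilon^{1-\beta},\qquad|\Phi-\Phi_0|^{\mathcal L}+|\omega_*-\omega^0|^{\mathcal L}\le\epsilon^{1/3-\beta}.$$
*The embedding remains $C^\infty$ when $p$ is replaced by any larger exponent.*

**Remark.** Some loss $\epsilon^{-\beta}$ is unavoidable, even with one normal mode. Take $n=1$, $\omega^0=\xi\in[2,4]$, $\Omega=3$ and $R=\epsilon(e^{\mathrm ix}\bar z+e^{-\mathrm ix}z)$. Every solution has $\sup|z|\ge\epsilon/|\xi-3|$. So a bound $C\epsilon$ fails on an interval which does not shrink with $\epsilon$.

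## 3. Proof of Theorem 2.1

We hide a discrete Laplacian on the half-line among the normal modes and drive it inside its continuous spectrum. We choose a large integer $M$, then a large integer $k_0$, and then a small $\gamma>0$. Constants $C$ are independent of these choices.

*3.1. Density of the frequencies.* For all large $E$,
$$\#\{j:\ E\le\Omega_j<E+1/M\}\ge c_ME^2,\qquad c_M>0.\tag{3.1}$$
For $(1+|j|)^{1/3}$, count the points on one axis. For $\sqrt{1+|j|^2}$, take $j=(j_1,j',0)$ with $j'\in\mathbb Z^2$ and $(1-c/M^2)E\le j_1\le E-1$. It suffices that
$$0\le|j'|^2-(E^2-1-j_1^2)<2E/M.$$
This annulus has area $2\pi E/M$ and outer radius at most $2\sqrt c\,E/M$. The number of lattice points in a disc differs from its area by $O(\text{radius})$. So for a small absolute constant $c$ the annulus contains at least $E/M$ points. Summing over $j_1$ gives (3.1).

*3.2. Cutting the Laplacian into blocks.* On sequences $(u_l)_{l\ge1}$ let
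$$(Tu)_l=u_{l-1}+3u_l+u_{l+1},\qquad u_0=0.$$
Divide the positive integers into consecutive intervals $I_k$, $k\ge k_0$, of length $2Mk$. Let $l_k=\max I_k$. Define a real orthogonal matrix $U$ by rotating the pair $(u_{l_k+1-m},u_{l_k+m})$ through the angle
$$\frac\pi4\cdot\frac{Mk-m}{Mk-1},\qquad 1\le m\le Mk,\quad k\ge k_0.$$
These pairs are disjoint. All other coordinates are left fixed.

Substitute $u=Uv$ in the real quadratic form $(Tu,u)=3\|u\|^2+2\sum u_lu_{l+1}$. The term $2u_{l_k}u_{l_k+1}$, which joins $I_k$ to $I_{k+1}$, becomes $v_{l_k}^2-v_{l_k+1}^2$. The two terms joining the $m$-th pair to the next add up to twice the scalar product of these pairs. They change only through the difference of the two angles, which is $O(1/(Mk))$. All remaining terms are unchanged, since the last angle is zero. Hence
$$U^TTU=\bigoplus_kT_k+\sum_kV_k,\qquad\|V_k\|\le\frac C{Mk}.\tag{3.2}$$
Here $V_k$ acts on $\ell^2(I_k\cup I_{k+1})$. The block $T_k$ is the restriction of $T$ to $I_k$, with $\pm1$ added to the diagonal at one or both ends.

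By Gershgorin's theorem the spectrum of $T_k$ lies in $[1,5]$. Moreover, $T_k$ differs by rank at most two from a matrix with eigenvalues $3+2\cos\frac{\pi l}{2Mk+1}$, $1\le l\le2Mk$. So an interval of length $1/k$ contains at most $CM\sqrt k$ eigenvalues of $T_k$.

*3.3. Matching the spectra.* Let $\mathcal N$ be multiplication by $k$ on $\ell^2(I_k)$, and put
$$A=\mathcal N^{1/2}U^TTU\mathcal N^{1/2}.$$
Choose a real orthonormal eigenbasis of each $kT_k$. Divide the line into windows $[E,E+1/M)$, $E\in\mathbb Z/M$. Only blocks with $k_0\le k\le E+1$ have eigenvalues in a given window, and together they have at most $CM(E+1)^{3/2}$ there.

For large $k_0$, (3.1) therefore lets us assign distinct indices $j$ to all the eigenvectors, so that each eigenvalue lies in the same window as its $\Omega_j$. Identify each eigenvector with the coordinate $z_j$, and write $k_j$ for the number of its block. On these coordinates (3.2) gives
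$$A=\Omega+W,$$
where $W$ is real, symmetric and block tridiagonal, with blocks of norm at most $C/M$.

Let $g$ be the vector $\gamma\delta_1$ written in these coordinates. It is real and finitely supported. Summing over the assigned indices, define
$$R=\sum_{j,j'}W_{jj'}e^{\mathrm i(k_j-k_{j'})x_1}\bar z_jz_{j'}+\sum_jg_j\big(e^{\mathrm ik_jx_1}\bar z_j+e^{-\mathrm ik_jx_1}z_j\big).\tag{3.3}$$
This function is real and satisfies (F). Conditions (A)–(D) are clear, with $\kappa=1$ or $1/3$. Only terms with $|k_j-k_{j'}|\le1$ occur, and $[j]$ is comparable to $k_j^{1/\kappa}$. So the weights $[j]^p$ are comparable on adjacent blocks. Thus (E) holds, and the first sum contributes at most $C/M$ to the phase norm of $X_R$. For $M$ large and $\gamma$ small that norm is below $\epsilon$.

*3.4. There is no bounded orbit.* Since $\dot x_1=\xi_1$, the variables $w_j=e^{-\mathrm ik_jx_1}z_j$ satisfy
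$$\dot w=\mathrm i\big((A-\xi_1\mathcal N)w+g\big).$$
Suppose $w$ is bounded in $\ell^2$ in forward time. Along some sequence of times tending to infinity, its time averages converge weakly to some $w^*\in\ell^2$. Every row of $A$ is finite, so averaging the equation gives $(A-\xi_1\mathcal N)w^*=-g$. Hence the sequence $u=U\mathcal N^{1/2}w^*$ solves
$$(T-\xi_1)u=-\gamma k_0^{-1/2}\delta_1.$$
The first of these equations shows that $(u_1,u_2)\ne0$. The others show that
$$|u_l|^2+|u_{l+1}|^2-(\xi_1-3)\operatorname{Re}(u_l\overline{u_{l+1}})$$
is independent of $l\ge1$. This form is positive definite because $|\xi_1-3|\le1$. So there is $c>0$ such that, for all $k>k_0$,
$$ck\le\|u\|^2_{\ell^2(I_k)}\le(k+1)\,\|w^*\|^2_{\ell^2(I_{k-1}\cup I_k\cup I_{k+1})}.$$
The right side is $o(k)$, a contradiction. ∎

## 4. Application to nonlinear partial differential equations

Fix distinct $e_1,\dots,e_n\in\mathbb Z^d$ and let $\mathcal Z$ be their complement. Let $\mu>0$, or let $\mu=0$ and $0\notin\mathcal Z$. For the orthonormal bases $(\psi_j)$ specified below, $M_\xi$ multiplies $\psi_{e_l}$ by $\xi_l\in[1,2]$ and annihilates the other $\psi_j$. We take $p=d$, $s^0=1$ and $r^0=1/2$. Since $p>d/2$, convolution is bounded for $\|\cdot\|_t$, uniformly in $t$. Results of the following kind are due to Bourgain [Bo2,3].

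*4.1. Nonlinear wave equations.* Let $(\psi_j)$ be the real trigonometric basis, with $\cos(j,\theta)$ attached to one of $\pm j$ and $\sin(j,\theta)$ to the other.

**Theorem 4.1.** *For small $\epsilon$ and all $\xi\in[1,2]^n$ outside a set of measure $O(\epsilon^\alpha)$, equation (1.1) has an invariant $n$-torus of smooth quasi-periodic solutions.*

*Proof.* Let $\lambda_j^2$ be the eigenvalue of $-\Delta+\mu+M_\xi$ on $\psi_j$. Put
$$u=\sum(2\lambda_j)^{-1/2}(z_j+\bar z_j)\psi_j,\qquad z_{e_l}=\sqrt{1+y_l}\,e^{\mathrm ix_l}.$$
We obtain (1.2) with $\omega^0_l=\lambda_{e_l}$, $\Omega_j=\sqrt{|j|^2+\mu}$ and $R=\frac\epsilon4\int u^4$. Assumptions 1 and 2 are clear. The convolution bound gives $|R|+\|\nabla R\|_t\le C\epsilon$ on $D_t$. With $\rho=\rho(j,j')$, the entries of the Hessian satisfy
$$\tfrac32\epsilon(\lambda_j\lambda_{j'})^{-1/2}\Big|\int u^2\psi_j\psi_{j'}\Big|\le\frac{C\epsilon\,e^{-t\rho}}{([j][j'])^{1/2}(1+\rho)^p}\le\frac{C\epsilon\,e^{-t\rho}}{[j]}.$$
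The same bounds hold for $\partial_\xi R$. So Assumption 3 holds with $b=1$ and norms $O(\epsilon)$.

For Assumption 4 we discard every $\omega$ such that
$$|\mathfrak p(\omega)|<\nu^{-2}|\mathfrak p|^{-C_1}\tag{4.1}$$
for some nonzero integer polynomial $\mathfrak p$ of degree at most two. Here $|\mathfrak p|$ is the largest modulus of a coefficient. If $\mathfrak p$ is not constant, then a first or second derivative, along a basis vector or a sum of two of them, is a nonzero integer constant. So $\{|\omega|\le2c_1:|\mathfrak p(\omega)|<t\}$ has measure $O(\sqrt t)$ for $t<1$. For large $C_1$ the discarded measure is $O(1/\nu)$.

Given a $\nu$-chain of singular sites, put $v_l=(\tau+(k_l,\omega),\pm j_l)$. Choose the signs successively so that the second components make steps of length at most $\nu$. Let $Q(t,j)=|j|^2-t^2$. By (2.2), $|Q(v_l)|\le C$. Each second component occurs at most $2\nu$ times. This gives conditions (i) and (ii) of Lemma A.1.

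Consider linearly independent vectors $((k'_l,\omega),j'_l)$ with integer $k'_l,j'_l$ of size at most $\nu m$. Their Gram determinant for $Q$ is
$$\mathfrak p(\omega)=\det\big((j'_l,j'_{l'})-(k'_l,\omega)(k'_{l'},\omega)\big).$$
The subtracted matrix has rank at most one. So $\mathfrak p$ is an integer polynomial of degree at most two, and $|\mathfrak p|\le(\nu m)^C$. It is nonzero, since $\mathfrak p(\mathrm i\omega)$ is the Euclidean Gram determinant. Thus the failure of (4.1) gives condition (iii). Lemma A.1 yields Assumption 4, and Theorem 2.2 applies. ∎

*4.2. Nonlinear Schrödinger equations.* Now let $\psi_j=(2\pi)^{-d/2}e^{\mathrm i(j,\theta)}$.

**Theorem 4.2.** *The conclusion of Theorem 4.1 holds for $\mathrm iu_t-\Delta u+\mu u+M_\xi u+\epsilon|u|^2u=0$.*

*Proof.* Put $u=\sum z_j\psi_j$, with $z_{e_l}$ as before. Then $\omega_l^0=|e_l|^2+\mu+\xi_l$, $\Omega_j=|j|^2+\mu$ and $R=\frac\epsilon2\int u^2\bar u^2$. The entries of the Hessian are multiples of the Fourier coefficients of $u^2$, $u\bar u$ and $\bar u^2$ at $\pm j\pm j'$. So Assumptions 1–3 hold with $b=0$.

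Along a $\nu$-chain of singular sites, $|j|^2$ changes by at most $C\nu$ at each step. Apply Lemma A.1 to $v_l=\pm j_l$ and $Q(j)=|j|^2$. The Gram determinants are positive integers, so Assumption 4 holds with no exceptional set. ∎

## 5. The linearized equation

*5.1. The regularized inverse.* In §§5–7 we fix a large number $K$ and a small number $\eta$ with
$$e^{-(\log K)^3}\le\eta\le K^{-1/\delta}.\tag{5.1}$$
We write $f\lessdot g$ if $f\le K^Cg$, with $C$ depending only on $n,d,p,\kappa,c_4$. The constant $\delta>0$ is so small that $\eta^{1/20}$ absorbs each of the finitely many factors $K^C$ below. For large $K$, the number $e^{-\sqrt K/4}$ is smaller than any fixed power of $\eta$. The next scale is given by
$$\nu=K^{2n+2d+1},\qquad K_+=\nu^{c_4+2}=:K^\chi,\qquad\eta_+=\eta^{2\chi}.$$

Let $N_\omega+P$ be a real Hamiltonian, defined for $\xi$ in a Borel set $\mathcal O\subset\mathcal O_0$. Denote by $P^x,P^y,P^\zeta,B$ the values of $P,P_y,\nabla P,\nabla^2P$ at $y=\zeta=0$. Multiplication by $B(x)$ has the Hermitian matrix $B(a,a')=\widehat B_{j\sigma,j'\sigma'}(k-k')$. Put
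$$|||B|||_s=\sup_a\,[j]^b\sum_{a'}|B(a,a')|e^{s|a-a'|}.$$
By Schur's test this dominates the $\ell^2$ operator norm. By (2.1),
$$|||B|||_{s/2}\lessdot\|P\|_{s,r}\qquad\text{for }s\ge K^{-2}.\tag{5.2}$$
We assume that
$$|\omega-\omega^0|,\quad|\omega-\omega^0|^{\mathcal L},\quad|||B|||_{1/(20K)},\quad|||B|||^{\mathcal L}_{1/(20K)}\ \le\ c_0,\tag{5.3}$$
where $c_0\le1/4$ is small in terms of $c_1,c_2$. Then $|\omega|\le2c_1$ and $|\xi-\xi'|\le2c_1|\omega(\xi)-\omega(\xi')|$. So measures may be estimated in the variable $\omega$.

For $\tau\in\mathbb R$ define the self-adjoint operator $L(\tau)$ and its regularized inverse by
$$L(\tau)=\operatorname{diag}\big(\Omega_j-\sigma(\tau+(k,\omega))\big)+B,\qquad G(\tau)=(L(\tau)+\mathrm i\eta)^{-1}.$$
The operator in (1.3) is $L(0)$. Translating all $k$ by $k_0$ amounts to replacing $\tau$ by $\tau+(k_0,\omega)$. We call $L$ *$(\eta,K)$-local* if
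$$|G(\tau;a,a')|\le\eta^{-3}e^{-|a-a'|/K}\qquad\text{for all }\tau,a,a'.\tag{5.4}$$
We assume (5.3) and (5.4) throughout §§5–7.

A site $a$ is *good* for $\tau$ if $\|G(\tau)\delta_a\|\le\eta^{-1/2}$, and *bad* otherwise. Since $G$ is normal, its row and its column at $a$ have the same norm. Take the geometric mean of this bound and (5.4), with weights $9/10$ and $1/10$. For good $a$ we get
$$\eta|G(a,a')|,\ \ \eta|G(a',a)|\ \le\ \eta^{1/4}e^{-|a-a'|/(10K)}.\tag{5.5}$$

*5.2. Exclusion of parameters.*

**Lemma 5.1.** *After a set of measure $O(1/K)$ is removed from $\mathcal O$, the following hold.*

*(a) $|(k,\omega)|\ge K_+^{-n-1}$ for $0<|k|\le2K_+$.*

*(b) All sites with $|a|\le K^2$ are good for $\tau=0$.*

*(c) For every $\tau$ and $j$, at most $\nu$ of the sites $(k,j,\pm)$ with $|k|\le K_+$ are bad.*

*Proof.* For (a) we remove $O(K_+^n)$ slabs of width $O(K_+^{-n-1})$.

Let $\Lambda$ be the ball of radius $K^2$ about a site $a$. It has $O(K^{2n+2d})$ sites. Put $\gamma=4\eta^{1/2}$, and call $\Lambda$ *resonant* if the restriction $L_\Lambda(\tau)$ has an eigenvalue in $[-\gamma,\gamma]$.

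If $a$ is bad, then $\Lambda$ is resonant. Indeed, $u=G\delta_a$ satisfies $\|1_{\Lambda^c}u\|\le1$ by (5.4). Hence $\|1_\Lambda u\|\ge\eta^{-1/2}-1$, while
$$\|L_\Lambda1_\Lambda u\|=\|1_\Lambda(\delta_a-\mathrm i\eta u-B1_{\Lambda^c}u)\|\le3.$$

Now suppose $(\omega(\xi'),\tau')=\lambda(\omega(\xi),\tau)$ with $\lambda>1$. Then $|\xi-\xi'|\le4c_1^2(1-\lambda^{-1})$. With $A=(\Omega+B)_\Lambda$, Assumption 2 and (5.3) give
$$L_\Lambda(\xi,\tau)-\lambda^{-1}L_\Lambda(\xi',\tau')=(1-\lambda^{-1})A(\xi')+A(\xi)-A(\xi')\ge\tfrac12c_2(1-\lambda^{-1}).$$
If the $l$-th eigenvalue lies in $[-\gamma,\gamma]$ at both points, the min-max principle forces $1-\lambda^{-1}\le4\gamma/c_2$. Thus, on each ray from the origin, the resonant points $(\omega,\tau)$ of modulus at most $\Theta$ have total length $\lessdot\gamma\Theta$. Taking $\tau=0$ and using polar coordinates in $\mathbb R^n$, we obtain (b) outside a set of measure $\lessdot\gamma$.

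For (c), let $\Lambda$ be centred at $(0,j,+)$, and let $\Sigma_j$ be the set of $\tau$ for which it is resonant. On $\Sigma_j$ we have $|\tau|\le C([j]+K^2)^\kappa+CK^2$. We claim that, after a further exclusion,
$$\operatorname{Meas}\Sigma_j\le\eta^{1/4}\qquad\text{for all }j.\tag{5.6}$$
If $[j]\le K^{3+3/\kappa}$, polar coordinates in $\mathbb R^{n+1}$ give $\int\operatorname{Meas}\Sigma_j\,d\xi\lessdot\gamma$. By Chebyshev's inequality, (5.6) holds for all these $j$ outside a set of measure $\lessdot\eta^{1/4}$.

For larger $j$ no exclusion is needed. In this case $L_\Lambda(0)\ge c[j]^\kappa$, and
$$L_\Lambda(\tau)-\lambda^{-1}L_\Lambda(\lambda\tau)=(1-\lambda^{-1})L_\Lambda(0).$$
The min-max argument now gives $1-\lambda^{-1}\le C\gamma[j]^{-\kappa}$. Since $|\tau|\le C[j]^\kappa$ on $\Sigma_j$, we get $\operatorname{Meas}\Sigma_j\lessdot\gamma$. This proves (5.6).

The boundary points of the compact set $\Sigma_j$ are zeros of $\det(L_\Lambda(\tau)\pm\gamma)$. These two polynomials have degree $\#\Lambda$, so $\Sigma_j$ consists of at most $2\#\Lambda$ intervals. If $(k,j,\pm)$ is bad for $\tau$, then $\tau+(k,\omega)\in\Sigma_j$. By (a) and (5.6), each interval accounts for at most one $k$ with $|k|\le K_+$. Since $4\#\Lambda\le\nu$, (c) follows. ∎

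From now on $\xi$ lies in the remaining set.

*5.3. Approximate solutions of the homological equations.* For a function $f(x)$ with values in the $\zeta$-space put $\|f\|_s=\sup_{|\operatorname{Im}x|<s}\|f(x)\|_s$. For functions with values in $\mathbb C$ or $\mathbb C^n$, $\|f\|_s$ is the supremum of $|f|$ on the same strip. Fix $0<h\le\eta^7$, and for any norm write $\|\cdot\|^*=\|\cdot\|+h\|\cdot\|^{\mathcal L}$. Define
$$\mathcal G=\tfrac12\big(G(0)+G(0)^*\big),\qquad\partial_\omega^{-1}f=\sum_{0<|k|\le K^2}\frac{\widehat f(k)}{\mathrm i(k,\omega)}e^{\mathrm i(k,x)}.$$
Both operators preserve reality. For $\mathcal G$, note that the conjugation which fixes real functions commutes with $L(0)$, and so exchanges $G$ and $G^*$.

**Proposition 1.** *For $K^{-3/2}\le s\le1/(20K)$,*
$$\|\partial_\omega^{-1}f\|^*_{s/2}\lessdot\|f\|^*_s,\qquad\|\partial_\omega\partial_\omega^{-1}f-f+\widehat f(0)\|^*_{s/2}\le\eta^4\|f\|_s^*,$$
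$$\|\mathcal Gf\|^*_{s/2}\lessdot\eta^{-3}\|f\|^*_s,\qquad\|L(0)\mathcal Gf-f\|^*_{s/2}\lessdot\eta^{1/4}\|f\|^*_s.$$

*Proof.* The first line follows from Lemma 5.1(a) and $sK^2\ge\sqrt K$.

For the second, let $\|f\|_s\le1$, so that $|\widehat f(a)|\le e^{-s|a|}$. By (5.4), the coefficients of $Gf$ and $G^*f$ are $\lessdot\eta^{-3}e^{-s|a|}$. Next,
$$f-L(0)\mathcal Gf=\tfrac{\mathrm i\eta}2(G-G^*)f.$$
For the part of $f$ with $|a|\le K^2$ use Lemma 5.1(b) and (5.5). For the rest use (5.4) and $|\widehat f(a)|\le e^{-\sqrt K/4}e^{-3s|a|/4}$. The coefficients of the right side are then $\lessdot\eta^{1/4}e^{-3s|a|/4}$. Summing the Fourier series gives the bounds without stars.

Finally, $G(\xi)-G(\xi')=G(\xi)(L(\xi')-L(\xi))G(\xi')$ on exponentially decaying vectors. By (5.3) and (5.4), $G$ therefore has Lipschitz constant $\lessdot\eta^{-6}$ as an operator from $\|\cdot\|_s$ to $\|\cdot\|_{s/2}$. The same holds for $G^*$. Since $h\eta^{-6}\le\eta$, the starred bounds follow. ∎

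## 6. Locality at the next scale

**Proposition 2.** *Fix $\xi$. Let $L_+$ be formed like $L$ from a real frequency $\omega_+$ and a Hermitian $B_+(x)$ with*
$$|\omega_+-\omega|+|||B_+-B|||_{K^{-2}}\le\eta^4.$$
*If $\omega_+$ is outside the exceptional set of Assumption 4 for $\nu$, then $L_+$ is $(\eta_+,K_+)$-local.*

*Proof.* Fix a cut-off $m>0$. For $\tau\in\mathbb R$ and a site $a_*$ put
$$u=(L_+(\tau)+\mathrm i\eta_+)^{-1}\delta_{a_*},\qquad w(a)=\exp\big(-\min(|a-a_*|/K_+,\,m)\big).$$
Let $M$ be the supremum of $|u(a)|/w(a)$ over all $\tau$, $a_*$ and $a$. It is finite because $\|u\|\le\eta_+^{-1}$. It suffices to prove $M\le\eta_+^{-3}$ and let $m\to\infty$.

By translation, we need only estimate $u(a_0)$ for $a_0=(0,j_0,\sigma_0)$. Call a site *critical* if it is both singular for $(\omega_+,\tau)$ and bad for $L(\tau)$.

*Step 1: non-critical sites.* If $a$ is not critical and $|a-a_0|\le K_+$, we claim that there are $S(a,a')\ge0$ with
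$$|u(a)|\le\eta_+^{-1}w(a)+\sum_{a'}S(a,a')|u(a')|,\qquad\sum_{a'}S(a,a')e^{|a-a'|/K^2}\le\tfrac12.\tag{6.1}$$
If $a$ is not singular, divide row $a$ of the equation for $u$ by $\Omega_j-\sigma(\tau+(k,\omega_+))+\mathrm i\eta_+$. This gives (6.1) with $S=[j]^b|B_+|$.

If $a$ is good, use row $a$ of the identity
$$u=G\delta_{a_*}+G\big(L-L_++\mathrm i(\eta-\eta_+)\big)u.$$
All sums converge absolutely, since $G$ decays exponentially and the diagonal of $L$ grows polynomially. The first term is at most $\eta^{-3}w(a)\le\eta_+^{-1}w(a)$. By (5.5), the weighted row sum of $\eta G$ is $\lessdot\eta^{1/4}$. By (5.4) and $|k'|\le K_++|a-a'|$, that of $G(L-L_+)$ is $\lessdot\eta^{-3}\eta^4$. This proves (6.1).

*Step 2: a shell without critical sites.* Let $\mathcal C$ consist of $a_0$ and all sites reached from it by steps of length at most $\nu$, each landing on a critical site of the ball $|a-a_0|\le K_+$. By Lemma 5.1(c), a shortest such path, with $a_0$ omitted, is a $\nu$-chain of singular sites. By Assumption 4, $\mathcal C$ lies within $\nu^{c_4+1}\le K_+/2$ of $a_0$.

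Put $\Delta(a)=\operatorname{dist}(a,\mathcal C)$. Sites with $0<\Delta\le\nu$ lie in the ball and are not critical, so they satisfy (6.1). Let $M_l$ be the supremum of $|u|/w$ on the shell $|\Delta-\nu/2|\le lK^3$, or $0$ if the shell is empty. Recall that $\nu\ge K^5$ and $w(a')\le w(a)e^{|a-a'|/K_+}$. Splitting the sum in (6.1) at $|a-a'|=K^3$ gives
$$M_l\le\eta_+^{-1}+\tfrac12M_{l+1}+e^{-K/2}M,\qquad1\le l\le K+1.$$
Since every $M_l$ is at most $M$, iteration yields
$$M_1\le2\eta_+^{-1}+3e^{-K/2}M.\tag{6.2}$$

*Step 3: inside the shell.* The set $U=\{\Delta\le\nu/2\}$ contains $a_0$ and has $\#U\lessdot1$. On it, $w\le3w(a_0)$. We have
$$(L_{+,U}+\mathrm i\eta_+)1_Uu=1_U(\delta_{a_*}-B_+1_{U^c}u).$$
A site outside $U$ but within $K^3$ of it belongs to the first shell. So the right side is at most $w(a)(1+M_1+e^{-K/2}M)$ at each $a\in U$. The restriction $L_{+,U}$ is Hermitian, so the matrix on the left has an inverse of norm at most $\eta_+^{-1}$. Using (6.2) and taking the supremum, we find
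$$M\lessdot\eta_+^{-2}+\eta_+^{-1}e^{-K/2}M.$$
By (5.1) the last term is absorbed on the left, and $M\le\eta_+^{-3}$. ∎

## 7. Symplectic change of variables

*7.1. Three transformations.* For real functions $F^x,F^\zeta,F^y$ of $x$, consider
$$\begin{aligned}
\phi_1:\ &y\mapsto y+\partial_xF^x;\\
\phi_2:\ &\zeta\mapsto\zeta+F^\zeta,\quad y_l\mapsto y_l+\langle V_l,\zeta+\tfrac12F^\zeta\rangle,\quad V_l=J\partial_{x_l}F^\zeta;\\
\phi_3:\ &x\mapsto x+F^y,\quad y\mapsto(1+\partial_xF^y)^{-T}y.
\end{aligned}$$
The first two are the time-one maps of $-F^x$ and $-\langle JF^\zeta,\zeta\rangle$, and the third is a cotangent lift. So all three are symplectic. Below, $r^0/2\le r\le r^0$.

**Lemma 7.1.** *Let $K^{-3/2}\le s\le1$, and let $\phi$ be one of these maps, with $\|F\|^*_{s/2}\le\vartheta\le\eta$. For any analytic $\tilde P$,*
$$\|\phi-\mathrm{id}\|^*_{s/4,r}\lessdot\vartheta,\qquad\|\tilde P\circ\phi-\tilde P\|^*_{s/4,\,r-1/K}\lessdot\vartheta\|\tilde P\|^*_{s,r}.$$

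*Proof.* The first bound is Cauchy's estimate. For $t\le s/4$, it shows that the segment from a point of $D_t(s/4,r-1/K)$ to its image stays at distance at least $K^{-2}$ from the boundary of $D_t(s,r)$. There, derivatives of bounded order of $\tilde P,\nabla\tilde P,\nabla^2\tilde P$ are $\lessdot\|\tilde P\|^*_{s,r}$ in the respective starred norms. The mean value formula bounds the change of these three functions under composition with $\phi$. This settles $\phi_1$ and $\phi_3$.

For $\phi_2$, the chain rule adds the terms $\tilde P_{y_l}V_l$ to the gradient. It adds $V_l\otimes\nabla\tilde P_{y_l}$, $\nabla\tilde P_{y_l}\otimes V_l$ and $\tilde P_{y_ly_{l'}}V_l\otimes V_{l'}$ to the Hessian. These obey the same bound, because $b\le p$ and $\rho(j,j')\le|j|+|j'|$ imply $|v\otimes v'|_t\le\|v\|_t\|v'\|_t$. ∎

*7.2. The new error term.* The failure of the torus $y=\zeta=0$ to be invariant is measured by
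$$\mathcal E_s(P)=\max\big(\|P^x\|^*_s,\|P^y\|^*_s,\|P^\zeta\|^*_s\big).$$
We keep the operators $\mathcal G$ and $\partial_\omega^{-1}$ of $N_\omega+P$ fixed and use them for nearby Hamiltonians.

**Lemma 7.2.** *Let $K^{-5/4}\le s\le1/(20K)$, and let $N_{\tilde\omega}+\tilde P$ be real, with*
$$\|\tilde P\|^*_{s,r}\le1,\qquad|\tilde\omega-\omega|^*+\|\tilde P-P\|^*_{s,r}\le\eta^4,\qquad\mathcal E_s(\tilde P)\le E\le\eta^8.$$
*Put $s'=s/64$ and $r'=r-3/K$. There is a real symplectic map $\phi$ which transforms this Hamiltonian, up to a constant, into $N_{\omega'}+P'$, with*
$$|\omega'-\tilde\omega|^*+\|P'-\tilde P\|^*_{s',r'}+\|\phi-\mathrm{id}\|^*_{s',r'}\lessdot\eta^{-3}E,\qquad\mathcal E_{s'}(P')\le\eta^{1/5}E.$$

*Proof.* We take $\phi=\phi_1\circ\phi_2\circ\phi_3$. Each factor divides $s$ by $4$ and lowers $r$ by $1/K$. We write $O(\vartheta)$ for a term whose starred norm on the current domain is $\lessdot\vartheta$. Taylor remainders are bounded by Cauchy's estimate, as in Lemma 7.1. Note that $(\eta^{-3}E)^2\le\eta E$.

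First take $F^x=-\partial_\omega^{-1}\tilde P^x=O(E)$. After a constant is dropped, the perturbation becomes
$$P_1=\tilde P\circ\phi_1+\partial_{\tilde\omega}F^x-\widehat{\tilde P^x}(0)=\tilde P+O(E).$$
Since $\tilde P^y=O(E)$, Proposition 1 gives
$$P_1^x=\tilde P^x-\widehat{\tilde P^x}(0)+\partial_{\tilde\omega}F^x+O(E^2)=O(\eta E).$$

Next take $F^\zeta=-\mathcal GP_1^\zeta=O(\eta^{-3}E)$. The perturbation becomes
$$P_2=P_1\circ\phi_2+\big\langle(J\partial_{\tilde\omega}+\Omega)F^\zeta,\ \zeta+\tfrac12F^\zeta\big\rangle=P_1+O(\eta^{-3}E).$$
Here the polynomial growth of $\Omega$ is absorbed by the decrease of the exponential weight. Since $P_1^y$ and $P_1^\zeta$ are $O(E)$, we have $P_2^x=P_1^x+O(\eta E)$ and
$$P_2^\zeta=P_1^\zeta+\big(J\partial_{\tilde\omega}+\Omega+\nabla^2P_1(x,0,0)\big)F^\zeta+O(\eta E).$$
Replacing the operator in brackets by $L(0)$ costs $O(\eta^4\eta^{-3}E)$, by Cauchy's estimate for $\nabla(P_1-P)$. So Proposition 1 gives $P_2^\zeta=O(\eta^{1/4}E)$.

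Finally take $F^y=\partial_\omega^{-1}P_2^y=O(\eta^{-3}E)$ and $\omega'=\tilde\omega+\widehat{P_2^y}(0)$. Then
$$P'=P_2\circ\phi_3+\big((1+\partial_xF^y)^{-1}\tilde\omega-\omega',\,y\big)=P_2+O(\eta^{-3}E).$$
The functions $P'^x,P'^\zeta$ are $P_2^x,P_2^\zeta$ evaluated at $x+F^y$, so they keep their bounds. Also
$$P'^y=P_2^y-\widehat{P_2^y}(0)-\partial_{\tilde\omega}F^y+O(\eta E)=O(\eta E).$$
Thus $\mathcal E_{s'}(P')\lessdot\eta^{1/4}E$, which proves the lemma. ∎

## 8. Iterative lemma and proof of Theorem 2.2

*8.1. Iterative constants.* For $m\ge0$ let

1. $\epsilon_m=\epsilon^{(2\chi)^m}$, $\ \eta_m=\epsilon_m^{\beta/5}$, $\ h_m=\epsilon_m^{2/3}$;
2. $K_m=\eta_0^{-\delta\chi^m}$, $\ s_m=1/(20K_m)$;
3. $q=\lceil50\chi/\beta\rceil$, $\ r_0=r^0$, $\ r_{m+1}=r_m-(3q+1)/K_m$.

Then $\eta_m=K_m^{-2^m/\delta}$, $\epsilon_m\le\eta_m^{15}$ and $h_m\le\eta_m^7$. For small $\epsilon$, condition (5.1) holds at every stage and $r_m\ge r^0/2$. At stage $m$ the starred norms use $h_m$.

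*8.2. The iterative lemma.*

**Lemma 8.1.** *Let $H_m=N_{\omega_m}+P_m$ be real, and suppose that the following hold on a Borel set $\mathcal O_m$.*

*(m.1) The quantities $|\omega_m-\omega^0|$, $\|P_m\|_{s_m,r_m}$, $|||B_m|||_{s_m}$ and the corresponding Lipschitz constants are at most $\eta_0+\sum_{l<m}\eta_l$.*

*(m.2) $\mathcal E_{s_m}(P_m)\le2\epsilon_m$.*

*(m.3) The operator $L_m$ is $(\eta_m,K_m)$-local.*

*Then there are a Borel set $\mathcal O_{m+1}\subset\mathcal O_m$ with $\operatorname{Meas}(\mathcal O_m\setminus\mathcal O_{m+1})\le C/K_m$ and a real symplectic map $\Phi_{m+1}$ such that $H_{m+1}=H_m\circ\Phi_{m+1}+\mathrm{const}$ satisfies the same conditions at stage $m+1$. Moreover,*
$$|\omega_{m+1}-\omega_m|^*+\|\Phi_{m+1}-\mathrm{id}\|^*_{2s_{m+1},\,r_{m+1}+1/K_m}\le\eta_m^{-4}\epsilon_m.\tag{8.1}$$

*Proof.* Write $K=K_m$ and $\eta=\eta_m$. Conditions (m.1) and (m.3) give (5.3) and (5.4). Remove the parameters excluded by Lemma 5.1.

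Apply Lemma 7.2 $q$ times, always with $P=P_m$ and $\omega=\omega_m$. This is allowed, because the width stays above $64^{-q}s_m\ge K^{-5/4}$ and the accumulated changes are $\lessdot\eta^{-3}\epsilon_m\le\eta^{12}$. The final error is at most $2\eta^{q/5}\epsilon_m\le2\epsilon_{m+1}$. Since $h_{m+1}\le h_m$, this gives (m+1.2).

The composite map satisfies (8.1). By Lemma 7.2 and (5.2), the same bound $\eta^{-4}\epsilon_m$ holds for $\|P_{m+1}-P_m\|^*_{s_{m+1},r_{m+1}}$ and $|||B_{m+1}-B_m|||^*_{K^{-2}}$. The Lipschitz constants of these increments are therefore at most $\eta^{-4}\epsilon_m^{1/3}\le\eta$. This gives (m+1.1).

Finally, remove those $\xi$ for which $\omega_{m+1}(\xi)$ is exceptional in Assumption 4. Their measure is $O(1/\nu)$. Proposition 2 gives (m+1.3). ∎

*8.3. Proof of Theorem 2.2.* Take $H_0=H$. The smallness assumption and (5.2) give (0.1) and (0.2), and also $|||B_0|||_{1/K_0}\le\eta_0/2$. Expand $G$ in a Neumann series in $B_0$. This yields
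$$\sum_{a'}|G(\tau;a,a')|e^{|a-a'|/K_0}\le2/\eta_0,$$
which implies (0.3). So Lemma 8.1 applies for every $m$. The set $\mathcal O_\epsilon=\bigcap\mathcal O_m$ omits measure $O(\epsilon^{\beta\delta/5})$, and we take $\alpha=\beta\delta/6$.

Let $\Psi_m=\Phi_1\circ\cdots\circ\Phi_m$. By (8.1) and Cauchy's estimate, for $t\le s_{m+1}$ the map $\Phi_{m+1}$ sends $D_t(s_{m+1},r_{m+1})$ into $D_t(s_m,r_m)$, and its derivative is within $\eta_m$ of the identity. Hence $D\Psi_m$ has norm at most $2$, and
$$\|\Psi_{m+1}-\Psi_m\|_{s_{m+1},r_{m+1}}\le2\eta_m^{-4}\epsilon_m.\tag{8.2}$$
Likewise, the Lipschitz constant of $\Psi_{m+1}$ in $\xi$ exceeds that of $\Psi_m$ by at most $2\eta_m^{-4}\epsilon_m^{1/3}$.

The right side of (8.2) decays faster than every power of $s_{m+1}$. So the maps $\iota_m=\Psi_m(\cdot,0,0)$ converge on $\mathbb T^n$ with all derivatives, and with any polynomial weight in $j$. Call the limit $\Phi$, and let $\omega_*=\lim\omega_m$. The $x$-component of $\Phi$ is $C^1$-close to the identity, so $\Phi$ is an embedding. Since $\eta_0^{-4}=\epsilon^{-4\beta/5}$, summing the increments gives the stated estimates.

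Because $\Psi_m$ is symplectic,
$$X_H\circ\iota_m-\partial_{\omega_m}\iota_m=D\Psi_m\cdot(P_m^y,\,-\partial_xP_m^x,\,JP_m^\zeta).$$
By (m.2) the right side tends to zero. Therefore $X_H\circ\Phi=\partial_{\omega_*}\Phi$. ∎

## Appendix A. A technical lemma

**Lemma A.1.** *Let $Q$ be a quadratic form on $\mathbb R^D$ and let $\nu\ge2$. Suppose a sequence $(v_l)$ in $\mathbb R^D$ satisfies the following for every $m\ge1$.*

*(i) $|v_{l+1}-v_l|+|Q(v_{l+1})-Q(v_l)|\le C_0\nu$.*

*(ii) A ball of radius $m$ contains at most $(\nu m)^{C_0}$ terms.*

*(iii) Linearly independent differences $v_{l'}-v_l$ with $|l'-l|\le m$ have a Gram determinant for $Q$ of modulus at least $(\nu m)^{-C_0}$.*

*Then the sequence has at most $\nu^C$ terms, where $C$ depends only on $Q$ and $C_0$.*

*Proof.* We show by induction on $g$ that a run of consecutive terms whose affine span has dimension at most $g$ has fewer than $m_g$ terms, for some integer $m_g\le\nu^{C_g}$. For $g=0$ this follows from (ii).

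Consider a run of at least $m=m_{g-1}$ terms whose differences span a space $F$ of dimension $g$. Each of its terms $v_l$ lies in a subrun of length $m$. By induction, the differences of that subrun also span $F$. So $F$ has a basis of vectors $f=v_{l'}-v_l$ with $|l'-l|\le m$. By (i), the bilinear form of $Q$ satisfies
$$|2Q(v_l,f)|=|Q(v_l+f)-Q(v_l)-Q(f)|\le C(\nu m)^2.$$
By (iii), the $Q$-orthogonal projection $\pi$ onto $F$ exists, and Cramer's rule gives $|\pi v_l|\le(\nu m)^C$. Any two terms of the run satisfy $v_l-v_{l'}=\pi v_l-\pi v_{l'}$. So the run has diameter at most $2(\nu m)^C$, and (ii) bounds its length by a power of $\nu$. The case $g=D$ is the lemma. ∎
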